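# A critical momentum for holographic mesons at zero density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study mesons moving through the plasma of ${\cal N}=2$ super-Yang-Mills theory at large $N_c$, zero quark density and large but finite 't Hooft coupling $\lambda$. In the DBI approximation these mesons are stable and approach a limiting velocity $v_{\rm lim}<1$. We show that both properties fail at momenta of order $\sqrt\lambda\,T$, where the meson becomes a folded string hanging from the D7-brane. We obtain the dispersion relation in this regime by quadratures. The group velocity falls below $v_{\rm lim}$, and the dispersion relation ends at a critical momentum $q_{\rm crit}$, beyond which the classical string energy has no local minimum. At low temperature $q_{\rm crit}\simeq1.13\,M_q^3/(\lambda T^2)$, and just below it the width rises as $\exp[-0.45\sqrt\lambda\,(1-q/q_{\rm crit})^{5/4}]$. A finite critical momentum arises in the same way for flavour branes outside a general class of black branes.

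## 1 Introduction

Gauge/gravity duality [1] allows bound states in a strongly coupled plasma to be studied in a controlled way. The standard example is ${\cal N}=4$ super-Yang-Mills theory coupled to $N_f\ll N_c$ hypermultiplets, which are described by probe D7-branes in the black D3-brane geometry [2,3]. At low temperatures the D7-branes stay outside the horizon, and the mesons are their normal modes. At large momentum these obey [4,5,6]

$$\omega=v_{\rm lim}\,q+a_n+O(1/q)\,,\tag{1.1}$$

where $v_{\rm lim}$ is the local speed of light at the lowest point of the brane.

Myers and Sinha [7] made these states unstable by adding a small quark density $n_q$. They found numerically that the quasiparticles still approach $v_{\rm lim}$, but that their widths rise steeply and the peaks disappear at a critical momentum. This momentum diverges as $n_q\to0$, so that at zero density (1.1) appeared to hold indefinitely. They asked whether the rise of the widths is common to all holographic models.

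Shock and Tarrío [8] followed the finite-density poles further and found that the velocity stays close to $v_{\rm lim}$. At zero density, Faulkner and Liu [9] showed that worldsheet instantons give a width proportional to $q^2e^{-M_{\rm th}/T}$, where $M_{\rm th}\sim\sqrt\lambda\,T$ is the thermal quark mass. Taken at face value, this spoils the meson only at a momentum exponentially large in $\sqrt\lambda$.

All of these calculations treat the meson as a point particle on the brane. Stringy corrections must restrict the momenta for which this is valid [5], but we know of no calculation of what replaces (1.1). We carry out that calculation here.

The mechanism is simple. Only the ends of an open string are held by the brane. The weight of the rest grows with the momentum while the tension does not, so a fast string sags towards the horizon. With $\kappa=\sqrt{\lambda/2}\,T$, we find that for $q\sim\kappa$ the dispersion relation is

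$$q=\kappa v\int_v^{v_{\rm lim}}\frac{(1-c^2)^{-5/4}\,dc}{\sqrt{c^2-v^2}}\,,\qquad \omega=\kappa\int_v^{v_{\rm lim}}\frac{(1-c^2)^{-5/4}\,c^2\,dc}{\sqrt{c^2-v^2}}\,,\tag{1.2}$$

where $v$ is the group velocity. We prove that the first integral has a single maximum $q_{\rm crit}$. For $q<q_{\rm crit}$ the classical string energy has exactly one local minimum, and for $q\geq q_{\rm crit}$ it has none. We also compute the tunnelling exponent near $q_{\rm crit}$. Hence a critical momentum with rapidly rising widths requires no quark density, and it grows only as $\sqrt\lambda$.

The folded string behind (1.2) is a degenerate member of a known family. It is the zero-separation limit of the drag-free strings of [10,11,12], whose ends are held apart by external forces. Its fold lies at the radius below which a rigidly moving straight string fails to be timelike [13]. Those studies determined a screening length at fixed velocity, and [14] found a maximal velocity at fixed large spin. Doubled strings have been used to model gluons [15], and folds carrying finite momentum appear in [16]. The stretching of a fast graviton into a classical string [17] is a closed-string analogue of our effect. The new points here are the identification of the folded string with the ordinary low-spin mesons, the analysis at fixed momentum, and the resulting critical momentum and width.

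The paper is organized as follows. Section 2 sets up the background and the string. In section 3 we derive a sharp lower bound on the string energy, and from it the dispersion relation and $q_{\rm crit}$. Section 4 checks the result against the DBI spectrum and the known $\alpha'^2$ terms in the D-brane action. Section 5 computes the width near $q_{\rm crit}$, and section 6 discusses other backgrounds and open questions. Appendix A shows that the energy has no other local minima. The statements in section 3 and the appendix are exact for the classical string. Their application to mesons, and the width, hold at leading order in the semiclassical expansion in $1/\sqrt\lambda$, with $N_c=\infty$.

## 2 Holographic Framework

We use the conventions of [4,7], in which $\lambda=2\pi g_sN_c$ and $L^4=2\lambda\alpha'^2$. The background metric is

$$ds^2=(\pi TL)^2u^2\left(-c^2dt^2+d\vec x^{\,2}\right)+\frac{L^2}{\rho^2}\left(d\rho^2+\rho^2d\Omega_5^2\right),\tag{2.1}$$

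where

$$f=1-\rho^{-4},\qquad \tilde f=1+\rho^{-4},\qquad u^2=\tfrac12\rho^2\tilde f,\qquad c=f/\tilde f=\sqrt{1-u^{-4}}\,.\tag{2.2}$$

Note that $du/d\rho=uc/\rho$. The local speed of light $c$ increases from 0 at the horizon to 1 at the boundary, and we often use it as the radial coordinate.

Another useful radial coordinate is the energy $M$ of a static string reaching from the horizon to a given radius. With the string tension $T_s=1/2\pi\alpha'$,

$$M=\kappa(u-1),\qquad \kappa=\pi TL^2T_s=\sqrt{\lambda/2}\;T,\qquad W(c)\equiv\frac{dM}{dc}=\frac\kappa2\,c\,u^5 .\tag{2.3}$$

### 2.1 Minkowski embeddings

Write the six transverse coordinates as $Y=(\vec r,R\cos\phi,R\sin\phi)$ with $|Y|=\rho$. The D7-branes lie at $\phi=0$ and $R=R(r)$, where [4]

$$\partial_r\left[\frac{r^3f\tilde f\,R'}{\sqrt{1+R'^2}}\right]=\frac{8r^3R}{\rho^{10}}\sqrt{1+R'^2}\,,\qquad R(0)=R_0>1,\quad R'(0)=0 .\tag{2.4}$$

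The right side is positive, so $R'>0$ for $r>0$. Thus $\rho$ increases along the brane, and the tip $r=0$ is its lowest point. In terms of $\chi=R/\rho$ and $S^2=1-\chi^2+\rho^2(\partial_\rho\chi)^2$, the same equation reads

$$\partial_\rho\left[\frac{\rho^5f\tilde f(1-\chi^2)\,\partial_\rho\chi}{S}\right]=-\frac{\rho^3f\tilde f\chi}{S}\left[3(1-\chi^2)+2\rho^2(\partial_\rho\chi)^2\right].\tag{2.5}$$

The bracket on the left vanishes at the tip, so $\partial_\rho\chi<0$. Equivalently, $R-rR'>0$.

We denote the values of $c$, $u$ and $M$ at the tip by $v_{\rm lim}$, $u_m$ and $M_{\rm th}$. At low temperature $u_m\gg1$, and the quark mass is $M_q\simeq\kappa u_m$. Near the tip, (2.4) gives $R\simeq R_0+r^2/[R_0(R_0^8-1)]$. In terms of the angles $\vec\theta=\vec r/\rho$ this becomes

$$u=u_m\left[1+\tfrac14(1+v_{\rm lim}^2)\,\theta^2+\dots\right].\tag{2.6}$$

### 2.2 Open strings

Consider a Nambu–Goto string with both ends on the brane. We use $t$ as worldsheet time, and from now on a prime on a worldsheet field denotes $\partial_\sigma$. The momentum densities obey the constraints

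$$G^{AB}P_AP_B+T_s^2G_{AB}X'^AX'^B=0\,,\qquad P_AX'^A=0\,.\tag{2.7}$$

Let $e=-P_t$ and $p=P_x$. The energy $E=\int e\,d\sigma$ and the momentum $q=\int p\,d\sigma>0$ are conserved, and we take the total momentum to point along $x$. Since the metric is diagonal, the first constraint gives

$$e^2=c^2p^2+M'^2+(\text{non-negative terms})\,.\tag{2.8}$$

The omitted terms are the squares of all the other momenta and gradients.

At fixed $q/\kappa$ the action is proportional to $\kappa/T\sim\sqrt\lambda$, so the string is semiclassical, as in [18]. The low-lying states of momentum $q$ are then small oscillations about a local minimum of $E$ at fixed $q$. Their energies differ from the classical value at order $\lambda^0$.

## 3 Mesons as folded strings

Take any string configuration at one instant, and let $c_*$ be the value of $c$ at its lowest point. For any constant $0\le v\le c_*$, eq. (2.8) and the Cauchy–Schwarz inequality give

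$$e\ \ge\ \sqrt{c^2p^2+M'^2}\ \ge\ v\,p+|M'|\sqrt{1-v^2/c^2}\,.\tag{3.1}$$

If $c_*>v_{\rm lim}$, this shows that $E>v_{\rm lim}q$. Otherwise the string crosses every radius between $c_*$ and $v_{\rm lim}$ at least twice, because both ends lie at $c\geq v_{\rm lim}$. Integrating (3.1) and optimizing over $v$, we obtain

$$E\ \ge\ V(c_*)\equiv\max_{0\le v\le c_*}\left\{vq+2\int_{c_*}^{v_{\rm lim}}dc\,W(c)\sqrt{1-v^2/c^2}\right\}.\tag{3.2}$$

No symmetry has been assumed, and the ends may lie anywhere on the brane.

To evaluate $V$, define

$$Q(v)=2v\int_v^{v_{\rm lim}}\frac{W(c)\,dc}{c\sqrt{c^2-v^2}}\,,\qquad F(v)=2\int_v^{v_{\rm lim}}dc\,W(c)\sqrt{1-v^2/c^2}\,,\tag{3.3}$$

so that $dF/dv=-Q$. The $v$-derivative of the expression in braces decreases monotonically from $q$ at $v=0$ to $q-Q(c_*)$ at $v=c_*$. There are therefore two cases.

- If $q\ge Q(c_*)$, the maximum is at $v=c_*$. Then $V=c_*q+F(c_*)$ and $dV/dc_*=q-Q(c_*)$.
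- If $q<Q(c_*)$, the maximum is at some $v<c_*$. Then $dV/dc_*=-2W(c_*)\sqrt{1-v^2/c_*^2}<0$.

In both cases

$${\rm sign}\,\frac{dV}{dc_*}={\rm sign}\,\big[q-Q(c_*)\big]\,.\tag{3.4}$$

The end values are $V(0)=2M_{\rm th}$ and $V(v_{\rm lim})=v_{\rm lim}q$.

The bound is attained for every $c_*$. Take a string running radially from the tip down to $c_*$ and back, whose only spatial momentum density is

$$p=\frac{v\,|M'|}{c\sqrt{c^2-v^2}}\,,\tag{3.5}$$

with $v$ the maximizer in (3.2). This satisfies (2.7) and saturates (3.1). In the second case it carries total momentum $q$. In the first case it carries $Q(c_*)$, and we place the remainder at the fold, where $c=v$ and (3.1) is again saturated. Hence $V(c_*)$ is exactly the least energy of a string of momentum $q$ whose lowest point is at $c_*$.

### 3.1 Dispersion Relations

**Energies.** By (3.4), $V$ is stationary when $c_*=v$ with $q=Q(v)$. The corresponding configuration is a radial folded string moving rigidly with velocity $v$. The fold travels at the local speed of light, and the two strands meet the brane orthogonally at the tip. The energy is

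$$\omega=vQ(v)+F(v)=2\int_v^{v_{\rm lim}}\frac{W(c)\,c\,dc}{\sqrt{c^2-v^2}}\,,\qquad \frac{d\omega}{dq}=v\,.\tag{3.6}$$

Inserting (2.3) gives (1.2).

**Critical momentum.** Bounding the factor $(1-c^2)^{-5/4}$ in (1.2) gives

$$1\ \le\ \frac{Q(v)}{\kappa\,v\;{\rm arccosh}(v_{\rm lim}/v)}\ \le\ (1-v_{\rm lim}^2)^{-5/4}\,.\tag{3.7}$$

Thus $Q$ is positive and vanishes at both $v=0$ and $v=v_{\rm lim}$. We now show that it has only one stationary point.

Rescale the integration variable in (3.3) by $v$ and differentiate. This gives

$$\frac{dQ}{dv}=2\int_v^{v_{\rm lim}}\frac{\partial_cW\,dc}{\sqrt{c^2-v^2}}-\frac{2W(v_{\rm lim})}{\sqrt{v_{\rm lim}^2-v^2}}=\frac{2W(v)}{\sqrt{v_{\rm lim}^2-v^2}}\,\big[N(v,v_{\rm lim})-1\big]\,,\tag{3.8}$$

where we used $W(v_{\rm lim})=W(v)+\int\partial_cW\,dc$ and defined

$$N(v,c_1)=\int_v^{c_1}dc\;\frac{\partial_cW(c)}{W(v)}\left[\sqrt{\frac{c_1^2-v^2}{c^2-v^2}}-1\right].\tag{3.9}$$

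Let $u_v=(1-v^2)^{-1/4}$ be the position of the fold. Set $s=u/u_v$, $y=u(c_1)/u_v$, $z(s)=1-s^{-4}$ and $\beta=(1-v^2)/v^2$. Then $c^2-v^2=u_v^{-4}z(s)$, and

$$N=\int_1^yds\;\partial_sh\left[\sqrt{\frac{z(y)}{z(s)}}-1\right],\qquad h(s,\beta)\equiv\frac{W(c)}{W(v)}=s^5\sqrt{1+\beta z(s)}\,.\tag{3.10}$$

Since $\partial_sh>0$ and $z$ is increasing, $\partial_yN>0$. Further, $\partial_\beta h=s^5z/(2\sqrt{1+\beta z})$ increases with $s$, so $\partial_\beta N>0$. Both $y$ and $\beta$ decrease as $v$ increases, and hence $\partial_vN<0$.

It follows that $dQ/dv$ vanishes at exactly one point $v_{\rm crit}$, where $d^2Q/dv^2<0$. We define

$$q_{\rm crit}=Q(v_{\rm crit})=\max_vQ(v)\,.\tag{3.11}$$

**Stability.** For $q<q_{\rm crit}$ the equation $Q(v)=q$ has two roots $v_-<v_{\rm crit}<v_+$. By (3.4), $V$ has a local minimum at $v_+$ and a local maximum at $v_-$. The first root is the meson. The second is the top of the barrier separating it from the horizon, and the barrier height is

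$$\Delta E=V(v_-)-V(v_+)=\int_{v_-}^{v_+}\big[Q(v)-q\big]\,dv\,.\tag{3.12}$$

This implies a nonlinear form of stability. Consider any classical solution with momentum $q$ and energy below $V(v_-)$ that starts with $c_*>v_-$. Since $c_*$ is continuous in time and $E$ is conserved, (3.2) prevents it from ever reaching $c_*=v_-$.

As $q$ increases from zero to $q_{\rm crit}$, the group velocity $v_+$ decreases monotonically from $v_{\rm lim}$ to $v_{\rm crit}$. For $q\ge q_{\rm crit}$, $V$ decreases monotonically all the way to the horizon and the barrier is gone. Appendix A shows that every local minimum of the energy is a folded string at the tip. Hence **a classically stable state of momentum $q$ outside the horizon exists if and only if $q<q_{\rm crit}$**, where stable means a local minimum of the energy.

**Limiting cases.** The maximum of $v\,{\rm arccosh}(v_{\rm lim}/v)$ is $Cv_{\rm lim}$, where $C=\max_\eta(\eta/\cosh\eta)\simeq0.663$. Eq. (3.7) therefore gives

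$$C\kappa\,v_{\rm lim}\ \le\ q_{\rm crit}\ \le\ C\kappa\,v_{\rm lim}\,(1-v_{\rm lim}^2)^{-5/4}\,.\tag{3.13}$$

This is accurate near the melting temperature. For $v_{\rm lim}=0.343$, which is case III of [7], it places $q_{\rm crit}$ between $0.16\sqrt\lambda\,T$ and $0.19\sqrt\lambda\,T$.

At low temperature we take $u_m\to\infty$ with $y=u_m/u_v$ fixed, and write $y^4=1+\tau^2$. The substitution $s^4=1+t^2$ turns (3.3) into

$$Q\simeq\kappa u_m^3\,\frac{I(\tau)}{(1+\tau^2)^{3/4}}\,,\qquad I(\tau)=\int_0^\tau\frac{dt}{(1+t^2)^{1/4}}\,.\tag{3.14}$$

The maximum is at $3\tau I(\tau)=2(1+\tau^2)^{3/4}$, whose root is $\tau\simeq1.181$. Hence

$$q_{\rm crit}\simeq\frac{2\kappa u_m^3}{3\tau}\simeq1.13\,\frac{M_q^3}{\lambda T^2}\,,\qquad 1-v_{\rm crit}^2\simeq2.40\,(1-v_{\rm lim}^2)\,.\tag{3.15}$$

## 4 Contact with the worldvolume theory

For $T\ll q\ll\kappa$ the string is short, and its description overlaps with the effective field theory on the brane. This provides two independent checks that the folded string describes the mesons of (1.1).

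Near $v=v_{\rm lim}$, eq. (3.3) gives

$$q\simeq 2W(v_{\rm lim})\sqrt{1-v^2/v_{\rm lim}^2}\,.\tag{4.1}$$

Solving for $v$ and integrating $d\omega=v\,dq$, we find

$$\omega=v_{\rm lim}q-\frac{v_{\rm lim}\,q^3}{24\,W(v_{\rm lim})^2}+\dots=v_{\rm lim}q-\frac{(1-v_{\rm lim}^2)^{5/2}}{3\,v_{\rm lim}}\,\frac{q^3}{\lambda T^2}+\dots\tag{4.2}$$

The first term is that of (1.1). The second exceeds the constants $a_n$ once $q\gg\lambda^{1/3}T$.

**Level spacing.** Fix the gauge $p=1$, so that $0\le\sigma\le q$, as in [19]. On the folded string $e=c^2/v$. Expanding (2.7) to second order in the angles $\vec\theta$ and their momenta gives

$$H_2=\frac v2\int_0^qd\sigma\;u^2\left[(\pi T)^2P_\theta^2+\kappa^2\theta'^2\right]+\frac{\kappa u_m}{4}(1+v_{\rm lim}^2)\sqrt{1-\frac{v^2}{v_{\rm lim}^2}}\;\sum_{\rm ends}\theta^2 .\tag{4.3}$$

The last term is the cost of moving an end up the brane (2.6), since raising an end by $\delta M$ costs $\sqrt{1-v^2/c^2}\,\delta M$.

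For $q\ll\kappa$ the modes that vary with $\sigma$ are heavy. Using (4.1), the constant mode has the Hamiltonian

$$H_0=-\frac{v_{\rm lim}(\pi Tu_m)^2}{2q}\,\nabla_\theta^2+\frac{q\,(1+v_{\rm lim}^2)}{2v_{\rm lim}u_m^4}\,\theta^2\,.\tag{4.4}$$

This is a four-dimensional oscillator of frequency $\pi T\sqrt{1+v_{\rm lim}^2}/u_m$.

On the other hand, near the tip and at large $q$, the DBI equation for the transverse vector [7] reduces to

$$(\pi Tu_m)^2\,\nabla^2_\theta E_T+\left(\omega^2/c^2-q^2\right)E_T=0\,,\qquad c^2\simeq v_{\rm lim}^2+(1+v_{\rm lim}^2)\,\theta^2/u_m^4\,.$$

Setting $\omega=v_{\rm lim}q+a_n$ turns this into $H_0E_T=a_nE_T$, which is the oscillator problem found in [5]. The DBI tower is therefore the set of centre-of-mass oscillations of the folded string.

**The cubic term.** Bachas, Bain and Green [20, eq. (2.14)] found that at order $\alpha'^2$ the D-brane volume element is multiplied by

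$$1-\frac{\pi^2\alpha'^2}{48}\Big[(R_T)_{\alpha\beta\gamma\delta}^2-2(R_T)_{\alpha\beta}^2-(R_N)_{\alpha\beta ab}^2+2\bar R_{ab}^2\Big].\tag{4.5}$$

Here $R_T$ and $R_N$ are the curvatures of the tangent and normal bundles. The tensor $\bar R_{ab}$ is a contraction of the bulk curvature plus $\Omega_a^{\alpha\beta}\Omega_{b\,\alpha\beta}$, where $\Omega$ is the second fundamental form.

Work in an orthonormal frame at the tip. Let $\Omega^1_{\alpha\beta}=K_{\alpha\beta}$ be the extrinsic curvature in the radial direction. Consider a ripple $\varphi$ in the $\phi$ direction with momentum $k^\alpha$, so that $\Omega^2_{\alpha\beta}=-k_\alpha k_\beta\varphi$. We keep terms with four powers of $k$ and drop those proportional to $k^2$. The bulk curvature and five-form cannot absorb four factors of $k$, by antisymmetry.

With ${\cal K}=K_{\alpha\beta}k^\alpha k^\beta$, the Gauss equation shows that the $R_T$ terms do not contribute, while

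$$(R_N)_{\alpha\beta ab}^2\to-4{\cal K}^2\varphi^2\,,\qquad 2\bar R_{ab}^2\to4{\cal K}^2\varphi^2\,.$$

Adding the kinetic term $\frac12k^2\varphi^2$ gives the mass-shell condition

$$k^2=\frac{\pi^2\alpha'^2}{3}\,{\cal K}^2\,.\tag{4.6}$$

For a nearly null momentum along $x$ we have $|{\cal K}|=\hat q^2\,\partial_n\ln c$. Here $\hat q=q/\sqrt{G_{xx}}$, and $\partial_n\ln c=T_s\sqrt{G_{xx}}/W$ is the derivative with respect to proper radial distance. The local frequency is then shifted by $-k^2/2\hat q$. Multiplying by the redshift factor $c\sqrt{G_{xx}}$, we obtain

$$\delta\omega=-\frac{\pi^2\alpha'^2T_s^2}{6}\,\frac{v_{\rm lim}q^3}{W^2}=-\frac{v_{\rm lim}\,q^3}{24\,W^2}\,.\tag{4.7}$$

This agrees with (4.2) in both sign and coefficient. Eq. (1.2) extends this correction to all orders in $q^2/\lambda T^2$.

## 5 Approaching $q_{\rm crit}$

The energy $\omega(q)$ increases from zero. Since $V$ is monotonic at $q=q_{\rm crit}$, we have $\omega(q_{\rm crit})>V(0)=2M_{\rm th}$. There is thus a unique threshold $q_{\rm thr}<q_{\rm crit}$ at which $\omega=2M_{\rm th}$. At low temperature $q_{\rm thr}\simeq2M_q$.

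Below the threshold the meson is the absolute minimum of the energy at its momentum, and it cannot decay unless the plasma supplies energy. Above the threshold it can tunnel through the barrier at fixed $\omega$ and $q$. The fold can then reach the horizon, leaving two strands which represent a quark and an antiquark. This process involves no splitting or joining of strings, so it contributes to the width at order $N_c^0$. We now compute its exponent for $\epsilon=q_{\rm crit}-q\ll q_{\rm crit}$.

By symmetry it is consistent to keep the string in the $(x,M)$ plane through the tip. In the gauge $p=1$, the second constraint in (2.7) gives $x'=-P_MM'$, and the first gives

$$H=\int_0^qd\sigma\,\sqrt{(c^2+M'^2)(1+A^2c^2P_M^2)}\,,\qquad A=T_sG_{xx}=\pi T\kappa u^2,\tag{5.1}$$

with $M=M_{\rm th}$ at the ends. The folded strings are the static solutions, and they satisfy $\sqrt{c^2+M'^2}=c^2/v$. The kinetic energy of a slow deformation is therefore

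$$\frac12\int d\sigma\,\frac{v\,\dot M^2}{A^2c^4}\,.\tag{5.2}$$

The derivative $\xi=\partial_vM$, taken at fixed $\sigma$ measured from the fold, solves the linearized static equation. The interval in $\sigma$ between the fold and radius $c$ is $Q/2$, with $v_{\rm lim}$ replaced by $c$. Using (3.5) and (3.8), we find

$$\xi=\frac cv\,W(v)\,\big[1-N(v,c)\big]\,.\tag{5.3}$$

At $v=v_{\rm crit}$ this vanishes at the ends. It is positive in between, because $N$ increases with $c$. Hence $\xi$ is a nodeless zero mode, and all other radial modes have positive frequency squared.

The transverse modes do not become soft. The angles $\vec\theta$ have the positive Hamiltonian (4.3). The direction $\phi$ has the same bulk Hamiltonian with Dirichlet conditions, and the only zero modes of $\vec x_\perp$ are translations. These modes and the fermions affect only the prefactor of the rate.

We therefore write $M=M_{\rm crit}+X(t)\,\xi+\dots$, so that $X=v-v_{\rm crit}$ on static solutions. To leading order the Lagrangian is

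$${\cal L}=\tfrac12\mu\dot X^2-U(X)\,,\qquad U=-\epsilon X+\tfrac16\,\gamma X^3 ,\tag{5.4}$$

where, at $v=v_{\rm crit}$,

$$\gamma=-\frac{d^2Q}{dv^2}>0\,,\qquad \mu=2W(v)^2\int_v^{v_{\rm lim}}\frac{W(c)\,[1-N(v,c)]^2\,dc}{A^2c^3\sqrt{c^2-v^2}}\,.\tag{5.5}$$

The mass $\mu$ follows from inserting (5.3) in (5.2). The two coefficients in $U$ are fixed by the positions of the static solutions, $X=\pm X_0$ with $X_0=\sqrt{2\epsilon/\gamma}$, and by the barrier (3.12), $\Delta E=\frac43\epsilon X_0$.

The width is now that of a cubic well [21], $\Gamma\propto e^{-B}$, with

$$B=2\int_{-2X_0}^{X_0}dX\sqrt{2\mu\,[U(X)-U(X_0)]}=\frac{24}{5}\sqrt{\mu\gamma}\left(\frac{2\epsilon}{\gamma}\right)^{5/4}.\tag{5.6}$$

On the bounce $X\sim\epsilon^{1/2}$ and $\partial_t\sim\epsilon^{1/4}$. The terms omitted from (5.4) therefore correct $B$ at relative order $(\epsilon/q_{\rm crit})^{1/2}$. Since $\mu\propto\kappa/T^2$ and $\gamma\propto\kappa$, we have $B\propto\sqrt\lambda\,(1-q/q_{\rm crit})^{5/4}$, with a coefficient depending only on $v_{\rm lim}$.

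At low temperature everything can be made explicit. Differentiating (3.14) and comparing with (3.8) gives

$$\gamma=\frac{\kappa u_v^{11}y^7}{\tau^3}\,,\qquad \mu=\frac{\kappa u_v^9}{4\pi^2T^2}\,j\,,\qquad j=\int_0^\tau\frac{dt}{(1+t^2)^{5/4}}\left[(1+t^2)^{1/4}-\frac{3t\,I(t)}{2\sqrt{1+t^2}}\right]^2 .\tag{5.7}$$

The bracket is $1-N$. At $t/\tau=0,\frac14,\frac12,\frac34,1$ the integrand equals $1,\ 0.724,\ 0.281,\ 0.050,\ 0$, and Simpson's rule gives $j\simeq0.46$. The powers of $u_v$ cancel in (5.6), leaving

$$B=\frac{12}{5\pi}\left(\frac43\right)^{5/4}\frac{\tau\sqrt j}{y^{3/2}}\;\frac\kappa T\left(1-\frac q{q_{\rm crit}}\right)^{5/4}\simeq0.45\,\sqrt\lambda\left(1-\frac q{q_{\rm crit}}\right)^{5/4}.\tag{5.8}$$

In this limit the exponent depends on the quark mass only through $q_{\rm crit}$.

Eq. (5.6) applies for $\lambda^{-2/5}\ll1-q/q_{\rm crit}\ll1$. At the lower end of this range $B$ is of order one and the exponential suppression is lost. The barrier is then comparable to the level spacing in the well, and the quasiparticle description ends.

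## 6 Discussion

We have followed the mesons of the D3/D7 system to momenta of order $\sqrt\lambda\,T$. The limiting velocity governs only the window $T\ll q\ll\sqrt\lambda\,T$. Beyond it the mesons slow down, acquire a tunnelling width and disappear at $q_{\rm crit}$. Thus the limits $\lambda\to\infty$ and $q\to\infty$ do not commute, and the divergence of the critical momentum at zero density in [7] is a property of infinite coupling. The point where a given meson crosses the light cone, which produces the photon peak of [22], lies at a momentum of order $\lambda^0T$ and is unaffected at leading order.

There is a simple way to view the result. The static energy $\int\sqrt{c^2d\sigma^2+dM^2}$ is also that of a string in the geometry T-dual along $x$, with its ends separated by $2\pi\alpha'q$. The critical momentum corresponds to the screening length of that geometry. The two branches $v_\pm$ are the counterparts of the two branches of the thermal Wilson loop [23].

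The mechanism is not special to the D3/D7 system. Consider any static, homogeneous black brane with no $B$-field, whose metric has the block form (2.1) with coefficients depending only on the radius. Suppose that $c$ increases outwards from a non-degenerate horizon, and that a flavour brane with no worldvolume flux stays outside it. Defining $dM=T_s\sqrt{-G_{tt}G_{\rho\rho}}\,d\rho$, eqs. (3.1)–(3.6) hold unchanged. Near the horizon $W=O(c)$, so $Q=O(v\ln v)$, and $Q$ again vanishes at both ends of its range. It is therefore bounded, and the meson branch ends at a finite momentum. Whenever the maximum at which it ends is non-degenerate, the width has the form (5.6).

For black D$p$-branes with $p\le4$ [24], $c^2=1-u^{-n}$ with $n=7-p$, and $M$ is linear in $u$. Eq. (3.10) then holds with $z=1-s^{-n}$ and $h=s^{n+1}\sqrt{1+\beta z}$. The same argument shows that the maximum is unique and non-degenerate. This includes the deconfined, chirally broken phase of the D4/D8 model [25]. In this class of models, at finite coupling, the question of universality raised in [7] has an affirmative answer.

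Several things remain to be done. We have computed the tunnelling exponent only near $q_{\rm crit}$, and we have not computed its prefactor. Elsewhere above $q_{\rm thr}$ one needs the full two-dimensional bounce of (5.1), which must be compared with the thermal process of [9]. Beyond $q_{\rm crit}$ we have shown that no energy minimum or barrier exists, but we have not solved for the fall of the string in real time. States carrying spin or R-charge of order $\sqrt\lambda$ require a separate minimization with those charges held fixed. Finally, (3.13) shows that near the melting temperature $q_{\rm crit}\gg T$ only for very large $\lambda$, so our numbers should not be applied directly to quarkonium in QCD.

## A Uniqueness of the folded string

We show here that any local minimum of $E$ at fixed momentum, among strings lying outside the horizon, is a radial folded string at the tip.

Multiply $x'$ and all spatial momentum densities other than $p$ by a common factor slightly less than one. This preserves the second constraint in (2.7), the total momentum and the boundary conditions. It lowers $E$ unless all of these quantities vanish. Once they vanish, the same argument applies to $\vec x_\perp{}'$. At a local minimum we therefore have

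$$E=\int\sqrt{c^2\,d\varsigma^2+w^2\,dY^2}\,,\qquad d\varsigma=p\,d\sigma\,,\qquad w=\frac{dM}{d\rho}=\frac{\kappa f}{\sqrt{2\tilde f}}\,.\tag{A.1}$$

The string is a geodesic of this metric with $\Delta\varsigma=q$, and $Y$ meets the brane orthogonally at both ends. Note that $w$ increases with $\rho$.

Let a dot denote the derivative with respect to the length (A.1). The quantities $v=c^2\dot\varsigma\ne0$ and $J=w^2\,Y\wedge\dot Y$ are conserved, and

$$w^2\dot\rho^2=1-\frac{v^2}{c^2}-\frac{|J|^2}{w^2\rho^2}\,.\tag{A.2}$$

The right side is strictly increasing in $\rho$. Hence $\rho$ is not constant, and $\dot\rho$ can change sign only once, from negative to positive.

Suppose that $J\neq0$. The curve then lies in a plane through the origin, and its polar angle $\psi$ in that plane is monotonic. Let $\nu^2=w^2(1-v^2/c^2)$, which increases with $\rho$, and let $\rho_0$ be the radius at which $\nu\rho=|J|$. Then

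$$\left|\frac{d\psi}{d\rho}\right|=\frac{|J|}{\rho\sqrt{\nu^2\rho^2-|J|^2}}\le\frac{\rho_0}{\rho\sqrt{\rho^2-\rho_0^2}}\,.\tag{A.3}$$

The total angle swept therefore satisfies $0<\Delta\psi<\pi$.

At each end, orthogonality means $\dot Y=a(\hat R-R'\hat r)+b\,\hat\phi$, where $R'=dR/dr$. The components of $J$ involving $\hat\phi$ are $w^2b\,(\vec r,R)$. If they were nonzero, both ends would lie on the same ray from the origin, contradicting $0<\Delta\psi<\pi$. So $b=0$, and at each end

$$J=w^2a\,(r+RR')\;\hat r\wedge\hat R\,,\qquad \rho\dot\rho=a\,(R-rR')\,.\tag{A.4}$$

Treat $r$ as a signed coordinate in the plane of the curve, oriented so that the coefficient of $\hat r\wedge\hat R$ is positive. The curve then turns towards decreasing $r/R$. Since $r/R$ is monotonic along the brane, the initial and final points satisfy $r_1>r_2$.

By section 2.1, $r+RR'$ has the sign of $r$, and $R-rR'>0$. Eq. (A.4) then shows that $r\neq0$ at each end, and that $\dot\rho$ has the sign of $r$ there. There are two possibilities.

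- If $r_1>0$, then $\dot\rho>0$ throughout. This gives $r_2>0$ and $\rho_2>\rho_1$, so $r_2>r_1$, a contradiction.
- If $r_1<0$, then $r_2<0$, so $\dot\rho<0$ throughout. This gives $\rho_2<\rho_1$, so $|r_2|<|r_1|$, again a contradiction.

Hence $J=0$ and the string lies along a ray. A ray meets the brane at most once, so the string descends and returns to its starting point. The radial direction is normal to the brane only where $r+RR'=0$, which is the tip. The string is therefore one of the folded strings of section 3, with $q=Q(v)$.

Those with $v\le v_{\rm crit}$ are not local minima, because the configurations saturating (3.2) include nearby ones of lower energy. This leaves only $v_+$, which exists precisely for $q<q_{\rm crit}$.
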